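\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,text={150mm,240mm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\free}{{\rm free}}
\newcommand{\ret}{{\rm ret}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Banach}{\mathscr{B}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
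\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Directly interacting Dirac particles in 1+3 dimensions:\\
existence up to a sharp threshold and\\ ill-posedness of the light cone interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the multi-time integral equation for directly interacting Dirac particles on a Minkowski half space. Lienert and N\"oth solved it for two particles and small, scalar, twice differentiable kernels. We prove global existence and uniqueness for any number of particles and for matrix-valued kernels of any strength. The kernels may be singular like $|(x_1-x_2)^2|^{-s}$ with $s<1/2$, subject to an algebraic condition which the scalar and the electromagnetic coupling satisfy. The exponent $1/2$ is sharp. We then show that the delta interaction along the light cone is ill-posed, for all masses and every nonzero coupling constant. For generic smooth initial data there is no solution in the natural Sobolev class. Moreover, if the delta function is mollified, the solutions diverge as distributions, faster than any power of the inverse width of the mollifier.
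\end{abstract}

\section{Introduction}

In a relativistic theory, one particle can influence another only with a time delay. Such a delay can be expressed without fields if the wave function depends on one spacetime point per particle, as suggested by Dirac \cite{dirac}. On this basis Lienert \cite{lienert} proposed the equation
\be
\psi(x_1,x_2)=\psi^\free(x_1,x_2)+\int d^4x_1'\,d^4x_2'\;S_1(x_1-x_1')\,S_2(x_2-x_2')\,(K\psi)(x_1',x_2').
\label{eq:inteq}
\ee
Here $S_k$ is a Green's function of the Dirac operator $D_k=i\gamma_k^\mu\partial_{k,\mu}-m_k$, and $\psi^\free$ solves the free Dirac equation in each variable. The kernel which describes electromagnetic interaction is
\be
K=\lambda\,\gamma_1^\mu\gamma_{2\mu}\,\delta\big((x_1-x_2)^2\big).
\label{eq:physical}
\ee
In this normalization the physical value of $\lambda$ is imaginary \cite{lienert}, so we admit all complex $\lambda$. As in the works discussed next, the Green's functions are retarded and all times are nonnegative.

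\paragraph{Previous results.} Lienert and Tumulka treated Klein-Gordon particles with bounded or weakly singular kernels, on a Minkowski half space \cite{LT1} and on spacetimes with a Big Bang \cite{LT2}. The closest work to ours is that of Lienert and N\"oth \cite{LN1}; see also \cite{noeth}. They proved existence and uniqueness for two Dirac particles if $K\in C^2$ is scalar and $K$ and certain first and second derivatives have supremum norm less than~$1$. They asked whether one can admit matrix-valued kernels, more particles and arbitrarily peaked kernels, and whether one can then pass to the delta function on the light cone.

For $N$ Klein-Gordon particles they later solved the equation with the delta kernel \cite{LN2}. For Dirac particles, Lienert \cite{prob} derived a conservation law for the retarded half of \eqref{eq:physical}, assuming that a solution is given. We know of no existence theorem for Dirac particles with an unbounded kernel, and of no previous result on the limit.

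\paragraph{Goal of the paper.} We answer the first three questions positively and the last one negatively.
\begin{enumerate}
\item The dynamics exists for $N$ particles and matrix-valued kernels of any size, including kernels which blow up like $|(x_1-x_2)^2|^{-s}$ with $s<1/2$ (Thm.~\ref{thm:existence}).
\item For $1/2\le s<1$ and for the delta function, generic smooth data have no solution with $\psi,D_1\psi,D_2\psi\in L^2$ (Thm.~\ref{thm:threshold}).
\item For the delta function, weakening the norm does not help. The solutions of the mollified equations diverge as distributions on spacelike configurations (Thm.~\ref{thm:divergence}).
\end{enumerate}
All three results come from one structure. Near the light cone, each spinor splits into a component which travels along the cone and one which crosses it. The interaction converts the state in which both particles cross into the state in which both travel along. The latter stays inside the singular layer, so it meets the kernel a second time when it is converted back. The relevant quantity is therefore the integral of the \emph{square} of the kernel across the cone.

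\paragraph{Origin of the methods.} Volterra iteration and contraction in weighted norms were applied to \eqref{eq:inteq} in \cite{LT1,LN1}. Our function spaces are a multi-time version of Bourgain's spaces \cite{bourgain}. Lemma~\ref{lem:flux} is Alinhac's ghost weight estimate \cite{alinhac}; see \cite{jiali} for a Dirac version. The algebraic cancellation we use is of the kind known as spinorial null structure \cite{dfs}. Deducing ill-posedness from localized, rapidly growing solutions goes back to Lax and Mizohata \cite{lax,mizohata}.

\paragraph{Overview.} Sec.~\ref{sec:setting} introduces the integral operator, the kernels and the function spaces. The theorems are stated in Sec.~\ref{sec:results} and proved in Sec.~\ref{sec:proofs}. Sec.~\ref{sec:conclusion} lists what remains open.

\section{Setting of the problem}\label{sec:setting}

\subsection{Definition of the integral operator}

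Let $N\ge2$, $m_k\geq0$ and $x_k=(t_k,\vx_k)$. Put $\beta=\gamma^0$, $\alpha^a=\gamma^0\gamma^a$ and
\[
H_k=-i\alpha_k\cdot\nabla_k+m_k\beta_k,\qquad U_k(t)=e^{-itH_k},\qquad L_k=\partial_{t_k}+iH_k .
\]
The $U_k(t)$ are commuting unitary operators on $\Hil=L^2(\R^{3N},(\CC^4)^{\otimes N})$. The free solution with initial data $\psi_0$ is $U_1(t_1)\cdots U_N(t_N)\psi_0$. The retarded inverse of $L_k$ is
\[
(R_kG)(t_k)=\int_{-\infty}^{t_k}U_k(t_k-t')\,G(t')\,dt' .
\]
Since $D_k=i\beta_kL_k$, convolution with $S_k^\ret$ equals $-iR_k\beta_k$. The $N$-particle equation with pair kernels $K_{ij}(x_i,x_j)$, proposed in \cite{lienert}, thus reads
\be
\psi=\psi^\free+A\psi,\qquad A=\sum_{i<j}R_iR_jV_{ij},\qquad V_{ij}=-1_{\{t_i,t_j\ge0\}}\,\beta_i\beta_jK_{ij}.
\label{eq:main}
\ee
For $N=2$ this is \eqref{eq:inteq}, and we drop the indices of $K$ and $V$. If $V_{ij}\psi$ is locally integrable, $R_iR_jV_{ij}\psi$ is defined as a convolution of distributions, because backward light cones meet the half space in compact sets. We consider \eqref{eq:main} on $\Omega_T=((0,T)\times\R^3)^N$.

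In this form bounded kernels are easy to treat. For $N=2$, unitarity gives
\be
\|(A^n\psi)(t_1,t_2)\|_\Hil\le\frac{(\|K\|_\infty\,t_1t_2)^n}{(n!)^2}\;\operatorname*{ess\,sup}_{0\le t_k'\le t_k}\|\psi(t_1',t_2')\|_\Hil .
\label{eq:volterra}
\ee
Hence the Neumann series yields a unique solution in $L^\infty_{\rm loc}([0,\infty)^2,\Hil)$ for every $\psi^\free$ in that space. The functions $D_1A\psi$, $D_2A\psi$ and $D_1D_2A\psi=K\psi$ lie in the same space. So neither smallness nor regularity of $K$ is needed for the local bounds of \cite{LN1}.

\subsection{The class of kernels}

For a pair $i<j$ we write
\[
z=x_i-x_j=(\tau,\vz),\qquad r=|\vz|,\qquad \vn=\vz/r,\qquad z^2=\tau^2-r^2 .
\]

\begin{definition}
A measurable kernel $K_{ij}(x_i,x_j)$, acting on the spin indices $i$ and $j$, is \emph{admissible of order $s$} if $K_{ij}=K^0+K^1$, where $K^0$ is bounded and
\be
|K^1|\le C|z^2|^{-s},\qquad \big[K^1,(\alpha_i+\alpha_j)\cdot\vz\big]=0 .
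\label{eq:admissible}
\ee
\end{definition}

The matrix $\frac12(\alpha_i+\alpha_j)\cdot\vn$ generates the boosts in direction $\vn$. The commutator therefore vanishes if $K^1$ is a scalar function times a constant Lorentz invariant matrix $\Gamma$. The main examples are
\be
\Gamma=1\qquad\text{and}\qquad\Gamma=\gamma_1^\mu\gamma_{2\mu}.
\label{eq:gamma}
\ee

For $l\in\{i,j\}$, the components along and across the cone are selected by the projections
\[
P_l=\tfrac12\big(1+(\sgn\tau)\,\alpha_l\cdot\vn\big),\qquad Q_l=1-P_l .
\]
Both $P_iP_j$ and $Q_iQ_j$ are spectral projections of $(\alpha_i+\alpha_j)\cdot\vn$, and $\beta_lP_l=Q_l\beta_l$. For $V^1=-\beta_i\beta_jK^1$ this gives
\be
V^1P_iP_j=Q_iQ_jV^1,\qquad V^1Q_iQ_j=P_iP_jV^1 .
\label{eq:null}
\ee

\subsection{Choice of Banach space}

The operators $L_k$ are skew-adjoint on $L^2(\R^{4N})$ and commute. For $\gamma\ge1$ and $0<b<1$ define
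\[
\Lambda_k=|\gamma+L_k|\ge\gamma,\qquad
\|\psi\|_{b,\gamma}=\big\|\Lambda_1^b\cdots\Lambda_N^b\,e^{-\gamma(t_1+\dots+t_N)}\psi\big\|_{L^2(\R^{4N})}.
\]
Let $\Banach^b_T$ be the space of restrictions to $\Omega_T$ of functions with finite norm, equipped with the quotient norm. Conjugation with $U_1(t_1)\cdots U_N(t_N)$ turns $L_k$ into $\partial_{t_k}$. It turns $\Banach_T^b$ into the $\Hil$-valued Sobolev space on $(0,T)^N$ with $b$ derivatives in each time variable. In particular, different $\gamma$ give equivalent norms, and for $b>1/2$ the elements are continuous $\Hil$-valued functions of the times.

For $N=2$ we also use the Hilbert space
\[
\W_T=\{\psi:\ \psi,\,D_1\psi,\,D_2\psi\in L^2(\Omega_T)\}.
\]
The same conjugation turns it into $H^1((0,T)^2,\Hil)$. Its elements therefore have boundary values at $t_k=0$, and $\W_T\subset\Banach_T^{1/2}$. It contains the restrictions of all elements of the space $\Banach_g$ of \cite{LN1}.

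\section{Results}\label{sec:results}

\subsection{Existence on a Minkowski half space}

\begin{theorem}[Existence and uniqueness]\label{thm:existence}
Let $0\le s<1/2$ and let all $K_{ij}$ be admissible of order $s$.
\begin{enumerate}
\item[(a)] Let $T>0$ and $s<b<1-s$. For every $\psi^\free\in\Banach_T^b$, Eq.~\eqref{eq:main} has a unique solution in $\Banach_T^b$, and it depends continuously on $\psi^\free$.
\item[(b)] Let $\psi^\free$ be the free solution with data $\psi_0\in\Hil$. Then $\psi$ is a continuous map $[0,\infty)^N\to\Hil$ with $\psi(0,\dots,0)=\psi_0$. There are $C,\gamma$, independent of $\psi_0$, with
\[
\|\psi(t_1,\dots,t_N)\|_\Hil\le Ce^{\gamma(t_1+\dots+t_N)}\|\psi_0\|_\Hil .
\]
\item[(c)] If $N=2$ and $\psi^\free\in\W_T$, then \eqref{eq:main} has a unique solution in $\W_T$. It satisfies
\be
D_1D_2\psi=D_1D_2\psi^\free+K\psi,\qquad \psi=\psi^\free\ \text{ for }t_1t_2=0 .
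\label{eq:goursat}
\ee
\end{enumerate}
\end{theorem}

The proof is in Sec.~\ref{sec:proofexistence}. By uniqueness, $\psi$ is the solution of \cite{LN1} whenever their theorem applies.

\subsection{The threshold and the light cone interaction}

In this subsection $N=2$, the masses and $\lambda\in\CC\setminus\{0\}$ are arbitrary, $\Gamma$ is one of the matrices \eqref{eq:gamma}, and $\psi^\free$ is the free solution with data $\psi_0\in C_c^\infty(\R^6,\CC^{16})$. We call $\psi_0$ \emph{nondegenerate} if
\be
\Gamma\,(1-\alpha_1\cdot\vn)(1-\alpha_2\cdot\vn)\,\psi_0(\vx,\vx)\neq0\quad\text{for some $\vx\in\R^3$ and some unit vector $\vn$.}
\label{eq:nondeg}
\ee
The matrix in \eqref{eq:nondeg} is nonzero (see \eqref{eq:M}), so the condition is open and dense.

\begin{theorem}[Nonexistence beyond the threshold]\label{thm:threshold}
Let $f$ be a positive Radon measure on $\R$ with
\be
\sum_{k\ge0}2^k\,f\big([-2^{-k},2^{-k}]\big)^2=\infty .
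\label{eq:divsum}
\ee
Let $f_n\ge0$ be bounded measurable functions which converge vaguely to $f$, and put $K_n=\lambda f_n(z^2)\Gamma$. Let $\psi_0$ be nondegenerate and $T>0$. Then there is no bounded sequence $(\psi_n)$ in $\W_T$ with
\[
\psi_n=\psi^\free\ \text{ for }t_2=0,\qquad D_1D_2\psi_n-K_n\psi_n\to0\ \text{ in }\mathcal D'(\Omega_T).
\]
\end{theorem}

The proof is in Sec.~\ref{sec:proofthreshold}. Condition \eqref{eq:divsum} holds for $f=\delta$ and for $f=|c|^{-s}dc$ with $1/2\le s<1$. For the next statement take a constant sequence $\psi_n=\psi$, and in case (a) the truncations $f_n=\min(|c|^{-s},n)$.

\begin{corollary}[Sharp exponent]\label{cor:sharp}
\begin{enumerate}
\item[(a)] Let $K=\lambda|z^2|^{-s}\Gamma$ with $0\le s<1$. Problem \eqref{eq:goursat} has a solution $\psi\in\W_T$ with $K\psi\in L^1_{\rm loc}$ for every $\psi_0\in C_c^\infty$ if and only if $s<1/2$.
\item[(b)] Let $K=\lambda\delta(z^2)\Gamma$, with $K\psi$ understood as the distributional limit of $K_n\psi$ for any nonnegative approximation of $\delta$. For nondegenerate $\psi_0$, problem \eqref{eq:goursat} has no solution in $\W_T$.
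\end{enumerate}
\end{corollary}

One might still hope that regularized solutions converge in a weaker sense. The next theorem excludes this. Let $F\in C^1_c(\R,\R)$ with $\int F=1$, and let $\psi_\eps$ be the solution of \eqref{eq:main} for the bounded, Poincar\'e invariant kernel
\be
K_\eps=\frac\lambda\eps\,F\Big(\frac{z^2}{\eps}\Big)\,\Gamma .
\label{eq:mollified}
\ee

\begin{theorem}[Divergence in the light cone limit]\label{thm:divergence}
Let $T>0$, let $\eps_n\to0^+$, and let $X$ be the Fr\'echet space of smooth data supported in a given closed ball around $0\in\R^6$. For all $\psi_0$ outside a meagre subset of $X$ there is a test function $\varphi\in C_c^\infty(\Omega_T\cap\{z^2<0\},\CC^{16})$ with
\[
\limsup_{n\to\infty}\ \exp\big(-\eps_n^{-1/40}\big)\,\big|\langle\varphi,\psi_{\eps_n}\rangle\big|=\infty .
\]
\end{theorem}

The proof is in Sec.~\ref{sec:proofdivergence}.

\paragraph{Remarks.}
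\begin{enumerate}
\item The divergence occurs within arbitrarily short times, and multiplying $\psi_\eps$ by a power of $\eps$ does not remove it. We have not optimized the exponent $1/40$.
\item Both proofs use only the half $\tau>0$ of the cone. The two theorems therefore also hold for the retarded kernels $1_{\{\tau>0\}}K_n$ and $1_{\{\tau>0\}}K_\eps$.
\item The situation differs from that of a single Dirac particle in a delta shell potential. There, under a smallness condition, squeezed potentials converge up to a renormalization of the coupling \cite{bhs}. In our problem the singular surface is characteristic.
\end{enumerate}

\subsection{Results for a FLRW universe}

Consider two massless particles on a flat FLRW spacetime with conformal time $t$ and continuous scale factor $a(t)$, positive for $t>0$. Let the kernel be $(a(t_1)a(t_2))^{-\vartheta}\widetilde K$ with $0\le\vartheta\le1$. It is shown in \cite[Sec.~3.2]{LN1} that $\chi=(a(t_1)a(t_2))^{3/2}\psi$ then obeys \eqref{eq:main} with the kernel $(a(t_1)a(t_2))^{1-\vartheta}\widetilde K$. The scalar prefactor is bounded on $\Omega_T$, so it preserves admissibility there. For $\vartheta=1$ it is absent. This proves:

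\begin{corollary}
If $\widetilde K$ is admissible of order $s<1/2$, then Thm.~\ref{thm:existence}(a),(c) hold for $\chi$. For $\vartheta=1$, Thms.~\ref{thm:threshold} and \ref{thm:divergence} hold for $\chi$, with $\widetilde K=K_n$ and $\widetilde K=K_\eps$ respectively.
\end{corollary}

\section{Proofs}\label{sec:proofs}

Inner products are antilinear in the first argument, and $\|\cdot\|$ is the $L^2$ norm in all variables.

\subsection{Proof of Theorem \ref{thm:existence}}\label{sec:proofexistence}

Fix a pair $i<j$ and put $d=|\tau|-r$.

\begin{lemma}\label{lem:flux}
Let $l\in\{i,j\}$ and $0\le h\in L^1(\R)$. For $\chi$ in the domain of $L_l$,
\[
\int h(\tau)|\chi|^2\le2\|h\|_1\|\chi\|\,\|L_l\chi\|,\qquad
\int h(d)|Q_l\chi|^2\le2\|h\|_1\|\chi\|\,\|L_l\chi\| .
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $h$ is bounded and $\chi\in C_c^\infty$. Pointwise,
\[
2\re\langle\chi,L_l\chi\rangle=\partial_{t_l}|\chi|^2+\nabla_l\cdot\langle\chi,\alpha_l\chi\rangle .
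\]
Let $\Phi(y)=\int_{-\infty}^yh$, so that $0\le\Phi\le\|h\|_1$. Multiplying by $\Phi(\tau)$ and integrating by parts gives the first inequality. Multiplying instead by $\Phi(\pm\tau-r)$ gives
\[
\int h(\pm\tau-r)\,\langle\chi,(1\mp\alpha_l\cdot\vn)\chi\rangle\le2\|h\|_1\|\chi\|\,\|L_l\chi\| .
\]
The integrand is nonnegative and equals $2h(d)|Q_l\chi|^2$ on $\{\pm\tau>0\}$. Now add the two cases.
\end{proof}

\begin{lemma}\label{lem:key}
Let $a,b>s$ and $l\in\{i,j\}$. There is a constant $C$, independent of $\gamma\ge1$, with
\be
\|\Lambda_l^{-a}V_{ij}\chi\|\le C\gamma^{2s-a-b}\big(\|\Lambda_i^b\chi\|+\|\Lambda_j^b\chi\|\big).
\label{eq:key}
\ee
\end{lemma}

\begin{proof}
Let $W$ be $|\tau|^{-s}$ or $|d|^{-s}Q_l$. For $\nu>0$ we have $|y|^{-2s}\le\nu^{2s}+h(y)$ with $h(y)=|y|^{-2s}1_{\{|y|<1/\nu\}}$. Since $s<1/2$, $\|h\|_1=C\nu^{2s-1}$. Lemma~\ref{lem:flux} gives
\[
\|W\chi\|^2\le\nu^{2s}\|\chi\|^2+C\nu^{2s-1}\|\chi\|\,\|\Lambda_l\chi\| .
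\]
Split $\chi=\sum_{n\ge0}\chi_n$ according to the spectral intervals $2^n\gamma\le\Lambda_l<2^{n+1}\gamma$, and use $\nu=2^n\gamma$ for $\chi_n$. Then $\|W\chi_n\|\le C(2^n\gamma)^{s-a}\|\Lambda_l^a\chi\|$. Summation over $n$ yields
\be
\||\tau|^{-s}\chi\|+\||d|^{-s}Q_l\chi\|\le C\gamma^{s-a}\|\Lambda_l^a\chi\|\qquad(a>s).
\label{eq:hardy}
\ee

Next, $|z^2|=|d|(|\tau|+r)\ge|d||\tau|$. Write $\chi=(1-P_iP_j)\chi+P_iP_j\chi$. The first part is bounded pointwise by $|Q_i\chi|+|Q_j\chi|$, and by \eqref{eq:null} $V^1$ maps the second part into the range of $Q_iQ_j$. Hence, pointwise,
\[
|\langle\varphi,V^1\chi\rangle|\le C|\tau|^{-s}|d|^{-s}\Big(|\varphi|\,\big(|Q_i\chi|+|Q_j\chi|\big)+|Q_l\varphi|\,|\chi|\Big).
\]
In each term, attach $|d|^{-s}$ to the factor that carries a $Q$, and $|\tau|^{-s}$ to the other factor. The Cauchy-Schwarz inequality and \eqref{eq:hardy} give
\[
\int|\langle\varphi,V^1\chi\rangle|\le C\gamma^{2s-a-b}\|\Lambda_l^a\varphi\|\big(\|\Lambda_i^b\chi\|+\|\Lambda_j^b\chi\|\big).
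\]
The part $K^0$ obeys the same bound, because $\Lambda_k\ge\gamma\ge1$. Duality yields \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:existence}]
Since $|z^2|^{-s}\in L^2_{\rm loc}$, the function $V_{ij}\psi$ is locally integrable. Conjugation with the weight $e^{-\gamma\sum t_k}$ turns $R_k$ into $(\gamma+L_k)^{-1}$. The $\Lambda_k$ with $k\ne i,j$ commute with $V_{ij}$. Put $\chi=\prod_{k\ne i,j}\Lambda_k^b\,e^{-\gamma\sum t_k}\psi$. Lemma~\ref{lem:key} with $a=1-b>s$ gives
\begin{align*}
\|R_iR_jV_{ij}\psi\|_{b,\gamma}&=\|\Lambda_i^{b-1}\Lambda_j^{b-1}V_{ij}\chi\|\\
&\le C\gamma^{b-1}\gamma^{2s-1}\big(\|\Lambda_i^b\chi\|+\|\Lambda_j^b\chi\|\big)\le 2C\gamma^{2s-2}\|\psi\|_{b,\gamma}.
\end{align*}
Thus $A$ is a contraction for large $\gamma$. As $A\psi|_{\Omega_T}$ depends only on $\psi|_{\Omega_T}$, it is also a contraction in the quotient norm. This proves (a).

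For (b), choose $1/2<b<1-s$. Multiply the free solution by $\prod_k\theta(t_k)$, where $\theta$ is smooth, $\theta=1$ on $[0,\infty)$ and $\theta=0$ on $(-\infty,-1]$. The product has norm at most $C\|\psi_0\|_\Hil$, and hence so has the solution of \eqref{eq:main} on $\R^{4N}$. Sobolev embedding in each time variable gives continuity and the growth bound. Each $R_iR_jV_{ij}\psi$ is continuous and vanishes for $t_i<0$. Therefore $\psi(0,\dots,0)=\psi_0$.

For (c), apply (a) with $b=1/2$ and extend $\psi$ to a function with $\|\psi\|_{1/2,\gamma}<\infty$. We have $L_2A\psi=R_1V\psi$ and $L_1A\psi=R_2V\psi$. By Lemma~\ref{lem:key} with $a=1$, both lie in $e^{\gamma(t_1+t_2)}L^2(\R^8)$. So $A\psi\in\W_T$. Its boundary values vanish because $A\psi=0$ for $t_1<0$ and for $t_2<0$. Finally, $D_1D_2A\psi=K\psi$ on $\Omega_T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}\label{sec:proofthreshold}

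Put $M=-\lambda\beta_1\beta_2\Gamma$, and suppose that a sequence $(\psi_n)$ as in the theorem exists. Then $L_1L_2\psi_n-f_n(z^2)M\psi_n\to0$. After passing to a subsequence, $\psi_n$ converges weakly in $\W_T$ to some $\psi$ with $\psi=\psi^\free$ for $t_2=0$. We show that $P_1P_2M\psi$ must vanish on the cone, and that this contradicts the boundary values.

\paragraph{Step 1: traces on the cone.} Let $\varphi$ be a test function supported in $\Omega_T\cap\{\tau>0,r>0\}$ with $\varphi=P_1P_2\varphi$. By \eqref{eq:null}, $\chi=M^*\varphi$ satisfies $\chi=Q_1Q_2\chi$. For $\phi\in\W_T$ define a compactly supported function $p[\phi]$ on $\R$ by
\[
\int g(c)\,p[\phi](c)\,dc=\int g(z^2)\,\langle\chi,\phi\rangle\qquad\text{for all real }g\in C_c^\infty(\R).
\]
On the support of $\varphi$ we can use $c=z^2$ as a coordinate in place of $t_1$. Hence $\|g(z^2)\chi\|\le C\|g\|_2$, and $\|p[\phi]\|_2\le C\|\phi\|$.

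The commutator of $L_2$ with $z^2$ is $-2(\tau-\alpha_2\cdot\vz)$, which equals $-2(\tau+r)$ on the range of $Q_2$. With $\xi=-\chi/(2(\tau+r))$ we obtain $g'(z^2)\chi=L_2(g(z^2)\xi)-g(z^2)L_2\xi$. Therefore
\be
\Big|\int g'\,p[\phi]\,dc\Big|\le\|g(z^2)\xi\|\,\|L_2\phi\|+\|g(z^2)L_2\xi\|\,\|\phi\|,
\label{eq:pprime}
\ee
where the norms of $\phi$ and $L_2\phi$ may be taken over the support of $\varphi$. So $\phi\mapsto p[\phi]$ is bounded from $\W_T$ to $H^1(\R)$. By compact embedding, $p[\psi_n]$ converges uniformly to $p=p[\psi]$.

\paragraph{Step 2: $p(0)=0$.} The commutator of $L_1$ with $z^2$ is $2(\tau-\alpha_1\cdot\vz)$. On the range of $P_1$ it equals $2(\tau-r)=2z^2/(\tau+r)$. Consequently
\[
\|L_1(g(z^2)\varphi)\|\le C\big(\|g\|_2+\|cg'\|_2\big).
\]
Test the equation with $g(z^2)\varphi$ and move $L_1$ onto the test function. As $L_2\psi_n$ is bounded in $L^2$, the limit $n\to\infty$ gives
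\be
\Big|\int g\,p\,df\Big|\le C\big(\|g\|_2+\|cg'\|_2\big).
\label{eq:gp}
\ee

Suppose that $p(0)\ne0$. After multiplying $\varphi$ by a constant, $\re p\ge1$ on $[-2^{1-k_0},2^{1-k_0}]$ for some $k_0\geq0$. Take a smooth $g_0\ge0$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Set
\[
g=\sum_{k=k_0}^{k_1}a_kg_k,\qquad g_k(c)=2^{k/2}g_0(2^kc),\qquad a_k=2^{k/2}f\big([-2^{-k},2^{-k}]\big).
\]
The left side of \eqref{eq:gp} is at least $\sum a_k^2$. Both $|\langle g_k,g_l\rangle|$ and $|\langle cg_k',cg_l'\rangle|$ are at most $C2^{-|k-l|/2}$, so the right side is at most $C(\sum a_k^2)^{1/2}$. For $k_1\to\infty$ this contradicts \eqref{eq:divsum}. Hence $p[\psi](0)=0$ for every $\varphi$ as in Step~1.

\paragraph{Step 3: the boundary $t_2=0$.} By \eqref{eq:nondeg}, \eqref{eq:null} and continuity, $P_1P_2M\psi^\free\neq0$ at the point $x_1=(t,\vx+t\vn)$, $x_2=(0,\vx)$ for small $t>0$. Let $\zeta\ge0$ be a smooth cutoff which is positive at this point and supported close to it. Let $0\le\theta\in C_c^\infty((0,1))$ be nonzero. For small $\eta>0$ choose
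\[
\varphi=\theta(t_2/\eta)\,\zeta\,P_1P_2M\psi^\free .
\]
Then, with a constant $c_0>0$,
\[
p[\psi^\free](0)=\int\delta(z^2)\,\theta(t_2/\eta)\,\zeta\,|P_1P_2M\psi^\free|^2\ge c_0\eta .
\]
The function $w=\psi-\psi^\free$ vanishes for $t_2=0$. Put $o_\eta=\|L_2w\|_{L^2(t_2<\eta)}$, which tends to $0$ with $\eta$. Duhamel's formula gives $\|w\|_{L^2(t_2<\eta)}\le\eta\,o_\eta$. For the present $\varphi$,
\[
\|g(z^2)\chi\|+\|g(z^2)\xi\|\le C\eta^{1/2}\|g\|_2,\qquad\|g(z^2)L_2\xi\|\le C\eta^{-1/2}\|g\|_2 .
\]
Thus $\|p[w]\|_2\le C\eta^{3/2}o_\eta$ and, by \eqref{eq:pprime}, $\|p[w]'\|_2\le C\eta^{1/2}o_\eta$. It follows that
\[
|p[w](0)|\le\big(\|p[w]\|_2\,\|p[w]'\|_2\big)^{1/2}\le C\eta\,o_\eta .
\]
So $p[\psi](0)\ne0$ for small $\eta$, in contradiction to Step~2. \qed

\subsection{Proof of Theorem \ref{thm:divergence}}\label{sec:proofdivergence}

We begin with two lemmas in one space dimension.

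\begin{lemma}\label{lem:1d}
Let $\sigma$ be a diagonal matrix with entries $\pm1$, and let $B(r)$, $r\in\R$, be a bounded matrix function which anticommutes with $\sigma$. Let $U(t)$ and $U^0(t)$ be the propagators of $\partial_t+\sigma\partial_r+B$ and of $\partial_t+\sigma\partial_r$. Then $U(t)$ propagates with speed at most $1$. For $0\le t\le T$ it is uniformly bounded on $L^1$ and on $L^\infty$, and
\[
\|(U(t)-U^0(t))g\|_\infty\le C\|g\|_1 .
\]
\end{lemma}

\begin{proof}
$U^0$ translates the components, so the first claims follow from the Dyson series. Furthermore,
\[
U(t)-U^0(t)=-\int_0^tU^0(t-t')BU^0(t')\,dt'-\int_0^tU^0(t-t')B\big(U(t')-U^0(t')\big)\,dt' .
\]
Since $B$ reverses the direction of motion, the first integral evaluates $g$ at the points $r\mp t\pm2t'$. It is therefore bounded by $C\|g\|_1$. Gronwall's inequality completes the proof.
\end{proof}

Let $W$ and $\KK$ be the retarded inverses of $\partial_t^2-\partial_v^2$ and of $\partial_t(\partial_t^2-\partial_v^2)$. Their convolution kernels are $\frac121_{\{|v|\le t\}}$ and $\frac12(t-|v|)_+$. For $q\in\CC\setminus\{0\}$ let $\kappa_1,\kappa_2,\kappa_3$ be the cube roots of $q$, with $\kappa_0:=\re\kappa_1$ maximal. Then $\kappa_0>0$, whatever the phase of $q$ is. For $\ell\ge1$ put
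\[
\|g\|_*=\sup_{0\le t\le\ell,\ v\in\R}e^{-\kappa_0t}|g(t,v)| .
\]
On functions which vanish for $t<0$, both $W$ and $\KK$ are bounded in this norm, uniformly in $\ell$.

\begin{lemma}\label{lem:model}
If $g$ is supported in $\{t\ge0,\ |v|\le t+1\}$, then $\|(1-q\KK)^{-1}g\|_*\le C\ell^4\|g\|_*$, with $C$ independent of $\ell$.
\end{lemma}

\begin{proof}
Under the Laplace transform in $t$ and the Fourier transform in $v$, the Volterra resolvent $(1-q\KK)^{-1}$ has the symbol $1+q/(\kappa^3+\omega^2\kappa-q)$. A root $\kappa$ of the denominator with $\re\kappa>0$ is simple and satisfies
\[
\frac{d\kappa}{d(\omega^2)}=-\frac1{3\kappa+\omega^2/\kappa}.
\]
The right side has negative real part. Following the root back to $\omega=0$ shows that $\re\kappa\le\kappa_0$. So for $\re\kappa\ge\kappa_0+1/\ell$ the symbol is holomorphic and bounded by $1+|q|\ell^3$. By Plancherel's theorem this also bounds the operator on $L^2$ with weight $e^{-(\kappa_0+1/\ell)t}$.

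On $[0,\ell]$ this weight is comparable to $e^{-\kappa_0t}$, and the weighted $L^2$ norm of $g$ is at most $C\ell\|g\|_*$. Finally, $(1-q\KK)^{-1}g=g+q\KK(1-q\KK)^{-1}g$. As $e^{-\kappa_0t}(t-|v|)_+$ is square integrable, $\KK$ maps the weighted $L^2$ norm boundedly to $\|\cdot\|_*$.
\end{proof}

\paragraph{Step 1: a radial sector.} For compactly supported data, $\psi_\eps$ has compact spatial support at all times. Its integral
\[
\bar\psi(t_1,t_2,\vz)=\int\psi_\eps(t_1,\vy+\vz,t_2,\vy)\,d^3\vy
\]
solves \eqref{eq:main} with $\nabla_1,\nabla_2$ replaced by $\nabla_\vz,-\nabla_\vz$.

The four matrices $\alpha_1^a\alpha_2^a$ ($a=1,2,3$) and $\beta_1\beta_2$ are commuting involutions, and every product of distinct ones is traceless. The projection onto their joint eigenspace for the eigenvalue $1$ thus has trace $1$. So there is a unit vector $e\in\CC^{16}$ with $\alpha_1^ae=\alpha_2^ae$ and $\beta_1e=\beta_2e$. With $\sigma_j=\alpha_j\cdot\vn$, put
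\[
e_{\pm\pm}=2^{-1/2}(1\pm\sigma_1)e,\qquad e_{\mp\pm}=\beta_1e_{\pm\pm}.
\]
These four vectors are orthonormal, and their indices are the eigenvalues of $\sigma_1$ and $\sigma_2$. The matrix $\beta_j$ flips the $j$-th index. From $\alpha_j\cdot\nabla(\sigma_1e)=2e/r$ we get, for $j=1,2$,
\[
\alpha_j\cdot\nabla\Big(\frac{\phi(r)}r\,e_{\pm\pm}\Big)=\pm\frac1r\Big(\phi'\,e_{\pm\pm}+\frac\phi r\,e_{\mp\mp}\Big).
\]
Multiplication by $\beta_1$ gives corresponding formulas for $e_{\mp\pm}$. Hence $L_1$ and $L_2$ preserve functions of the form $\bar\psi=r^{-1}\sum_{\iota}\psi_\iota(t_1,t_2,r)\,e_\iota$, where $\iota$ runs over the four pairs of signs. On the coefficient vector, which we call $\psi\in\CC^4$ from now on, they act as
\be
L_1=\partial_{t_1}+\sigma_1\partial_r+B_1(r),\qquad L_2=\partial_{t_2}-\sigma_2\partial_r+B_2(r).
\label{eq:radial}
\ee
Here $B_j$ anticommutes with $\sigma_j$, and $|B_j|\le m_j+1/r$.

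The matrix $\beta_1\beta_2\Gamma$ equals $\beta_1\beta_2$ or $1-\alpha_1\cdot\alpha_2$. On the vectors $e$, $\sigma_1e$, $\beta_1e$, $\beta_1\sigma_1e$ the former has the eigenvalues $1,-1,1,-1$ and the latter $-2,2,4,0$. So $M=-\lambda\beta_1\beta_2\Gamma$ acts on the coefficients as a constant matrix. It preserves the span of $e_{+-},e_{-+}$, and
\be
Me_{\pm\pm}=\mu\,e_{\mp\mp},\qquad\mu=-\lambda\ \text{ or }\ \mu=2\lambda\ \text{ respectively}.
\label{eq:M}
\ee

\paragraph{Step 2: data and coordinates.} Fix $r_1>0$, small compared with $T$ and with the radius of the ball. Put
\[
\nu=\eps^{-1/3},\qquad\ell=\nu^{1/11},\qquad\eta=\ell/\nu,\qquad q=\frac{\mu^2\|F\|_2^2}{8r_1}\neq0 .
\]
From now on $\eps$ is small and all constants are independent of it. Choose $h\in C_c^\infty((1,2))$ with $\int h(v)e^{-\kappa_1v}dv=1$, and $\rho\in C_c^\infty(\{|\vx|<r_1\})$ with $\int\rho=1$. The data are
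\be
\psi_{0,\eps}=\rho(\vx_2)\,r^{-1}\,h\big(\nu(r-2r_1)/2\big)\,e_{--}(\vn).
\label{eq:data}
\ee
We work in the box $0\le t_1\le9r_1/8$, $0\le t_2\le5r_1/8$, and extend all functions by zero to $t_2<0$. By finite propagation speed, every term of the Neumann series is supported in
\be
r\ge2r_1+2/\nu-t_1-t_2\ge r_1/4 .
\label{eq:support}
\ee
We may therefore cut off $B_j$ for $r<r_1/4$ and apply Lemma~\ref{lem:1d}. In particular $\psi$ is bounded for each fixed $\eps$.

Introduce the coordinates
\[
t=\nu(t_1+t_2-r_1),\qquad u=\nu(\tau-r)/2,\qquad v=\nu(\tau+r-2r_1)/2 .
\]
Then $t+u+v=2\nu(t_1-r_1)$ and $t-u-v=2\nu t_2$. The principal part of $\nu^{-1}L_1$ is $\partial_t+\partial_v$ for $\sigma_1=1$ and $\partial_t+\partial_u$ for $\sigma_1=-1$. That of $\nu^{-1}L_2$ is $\partial_t-\partial_v$ for $\sigma_2=1$ and $\partial_t-\partial_u$ for $\sigma_2=-1$. Let $R^0$ be the retarded inverse of the product of these principal parts. The rescaled source is
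\[
G:=\nu^{-2}V\psi=k(u,v)M\psi,\qquad k(u,v)=\nu F\big(4\nu^2u(r_1+v/\nu)\big).
\]
By \eqref{eq:support}, on the support of $\psi$ we have $\tau+r\ge3r_1/4$ and $u\le\nu(t_1-r_1)-1$. The first inequality confines $G$ to a strip $|u|\le C_0\nu^{-2}$. The second shows that in this strip $\psi$ vanishes unless $|u+v|\le t$.

Let $U_j$, $U_j^0$ be the propagators of \eqref{eq:radial} with and without $B_j$. By Lemma~\ref{lem:1d},
\[
U_1U_2-U_1^0U_2^0=(U_1-U_1^0)U_2+U_1^0(U_2-U_2^0)
\]
is bounded from $L^1$ to $L^\infty$. The radial data have $L^1$ norm $O(1/\nu)$. So for $t_2\geq0$, uniformly in the box,
\be
\psi^\free=h(v)\,e_{--}+O(1/\nu).
\label{eq:free}
\ee
Apply the same bound to $w=\psi-\psi^\free=R_1R_2V\psi$. The domain of dependence of $(t,u,v)$ lies in $\{t'\le t-|u-u'|\}$, and we obtain
\be
|w-R^0G|(t,u,v)\le\frac C\nu\int_{t'\le t-|u-u'|}|G|\,dt'\,du'\,dv' .
\label{eq:parametrix}
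\ee

\paragraph{Step 3: reduction to a scalar equation.} Let $\mathcal L$ be the layer $\{|u|\le C_0\nu^{-2},\ |u+v|\le t\le\ell\}$, and put $f(u)=k(u,0)$. We take $C_0$ so large that $f$ is supported in the strip. Then $q=\mu^2\|f\|_2^2/2$, and on $\mathcal L$
\[
|k|+|f|\le C\nu,\qquad|k-f|\le C\eta\nu .
\]
Define the finite number
\[
\NN=\sup_{\mathcal L}\ e^{-\kappa_0t}\big(\nu^{-1}|\psi_{++}|+|\psi_{--}|+|\psi_{+-}|+|\psi_{-+}|\big).
\]
We consider two kinds of points with $|v|\le2\ell$: those in the strip with $0\le t\le\ell$, and those in the box with $0\le t-|u|\le\ell-1$. At such points only the values of $G$ on $\mathcal L$ enter \eqref{eq:parametrix}. We write $\E$ for any function which is bounded there by
\[
C\eta\,(1+\NN)\,e^{\kappa_0(t-|u|)} .
\]

By \eqref{eq:M}, $G_{++}=\mu k\psi_{--}$ and $G_{--}=\mu k\psi_{++}$. On $\mathcal L$, $G_{--}$ is $O(\nu^2\NN e^{\kappa_0t})$ and the other components are $O(\nu\NN e^{\kappa_0t})$. The layer has width $O(\nu^{-2})$ in $u$ and $O(\ell)$ in $v$. So the right side of \eqref{eq:parametrix} is of type $\E$. It remains to evaluate $R^0G$.

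For the components $+-$ and $-+$, one of the two integrations in $R^0$ crosses the layer and gains a factor $\nu^{-2}$. For the component $++$, $R^0$ is $W$ at fixed $u$. Together with \eqref{eq:free} this gives, on $\mathcal L$,
\be
\psi_{+-}=\E,\qquad\psi_{-+}=\E,\qquad\psi_{++}=\mu f\,W\psi_{--}+\nu\E .
\label{eq:components}
\ee
Hence $G_{--}=\mu^2f^2\,W\psi_{--}+\nu^2\E$ in the strip. For the component $--$,
\[
(R^0G)_{--}(t,u,v)=\frac12\int_{t'\le t-|u-u'|}G_{--}(t',u',v)\,dt'\,du' .
\]
Replacing $|u-u'|$ by $|u|$ changes this by $O(\nu^{-2}\NN e^{\kappa_0(t-|u|)})$. Therefore, at both kinds of points,
\be
w_{--}(t,u,v)=y(t-|u|,v)+\E,
\label{eq:outgoing}
\ee
where
\[
y=q\KK\Psi,\qquad\Psi(t,v)=\|f\|_2^{-2}\int f(u)^2\,\psi_{--}(t,u,v)\,du .
\]

We have $|y|+|\partial_ty|\le C\NN e^{\kappa_0t}$. In the strip we may thus replace $y(t-|u|,v)$ by $y(t,v)$ in \eqref{eq:outgoing}. Add \eqref{eq:free} and average with the weight $f^2$. The result is
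\be
\Psi=\Psi^0+q\KK\Psi+\E,\qquad\Psi^0(t,v)=h(v)\,\|f\|_2^{-2}\int f(u)^2\,1_{\{t\ge u+v\}}\,du,
\label{eq:scalar}
\ee
for $0\le t\le\ell$. All terms are supported in $|v|\le t+1$.

Eqs.~\eqref{eq:free}, \eqref{eq:components} and \eqref{eq:outgoing} show that $\NN\le C(1+\|\Psi\|_*+\eta\NN)$. Lemma~\ref{lem:model} and \eqref{eq:scalar} show that $\|\Psi\|_*\le C\ell^4(1+\eta\NN)$. Since $\ell^4\eta\to0$, we conclude that $\NN\le C\ell^4$. A second application of Lemma~\ref{lem:model} turns \eqref{eq:outgoing} into
\be
w_{--}(t,u,v)=y^0(t-|u|,v)+O\big(\ell^8\eta\,e^{\kappa_0(t-|u|)}\big),\qquad y^0=q\KK(1-q\KK)^{-1}\Psi^0 .
\label{eq:approx}
\ee

\paragraph{Step 4: growth.} The function $Y(t)=\int y^0(t,v)\,dv$ solves $Y'''=q\,(Y+\int\Psi^0dv)$ with vanishing initial values. For the forcing $1_{\{t\ge t_0\}}$ in place of $\int\Psi^0dv$, the solution is $\frac13\sum_je^{\kappa_j(t-t_0)}-1$ for $t\ge t_0$. By superposition and the choice of $h$, for $t\ge3$,
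\[
Y(t)=c_0+\sum_{j=1}^3c_je^{\kappa_jt},\qquad c_1=\tfrac13+O(\nu^{-2}).
\]
Choose $\theta\in C_c^\infty((-2,-1))$ whose integral against $e^{\kappa_1t}$ is $1$ and whose integrals against $1$, $e^{\kappa_2t}$, $e^{\kappa_3t}$ vanish. Choose $\phi,\zeta\in C_c^\infty((-2,2))$ with $\int\phi=1$ and $\zeta=1$ on $[-1,1]$. Set
\[
\Theta=\theta(t+u-\ell)\,\phi(u+\nu r_1/2)\,\zeta(v/\ell).
\]
On the support of $\Theta$ we have $u<0$ and
\be
(t_1,t_2,r)=(r_1,\ r_1/2,\ 3r_1/2)+O(\eta).
\label{eq:where}
\ee
These points are of the second kind, and they are spacelike configurations. Moreover, $\zeta(v/\ell)=1$ wherever $\theta(t+u-\ell)\,y^0(t+u,v)\neq0$. By \eqref{eq:free} and \eqref{eq:approx},
\[
I_\eps:=\int\Theta\,\psi_{--}\,dt\,du\,dv=c_1e^{\kappa_1\ell}+O\big(\ell^9\eta\,e^{\kappa_0\ell}\big)+O(\ell).
\]
Now $\ell^9\eta=\nu^{-1/11}\to0$ and $\ell=\eps^{-1/33}$. For all small $\eps$ it follows that
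\be
|I_\eps|\ge\tfrac14\exp\big(\kappa_0\,\eps^{-1/33}\big).
\label{eq:growth}
\ee

\paragraph{Step 5: fixed data.} We can write $I_\eps=\langle\varphi_\eps,\psi_\eps\rangle$, where $\psi_\eps$ has the data \eqref{eq:data}. Here $\varphi_\eps$ is a constant times $\nu^3\,\overline\Theta\,r^{-1}e_{--}$, multiplied by a fixed cutoff in $\vx_2$ which equals $1$ on the support of $\psi_\eps$ in the box. By \eqref{eq:where}, all $\varphi_\eps$ are supported in one compact set $\mathcal C\subset\Omega_T\cap\{z^2<0\}$. Every $C^m$ norm of $\varphi_\eps$ and of $\psi_{0,\eps}$ is bounded by a power of $1/\eps$.

Let $X_m$ be the set of all $\psi_0\in X$ such that
\[
\sup_n\ \exp\big(-\eps_n^{-1/40}\big)\,|\langle\varphi,\psi_{\eps_n}\rangle|\le m\|\varphi\|_{C^m}\quad\text{for all smooth $\varphi$ supported in }\mathcal C .
\]
By \eqref{eq:volterra} this set is closed. It is also convex and symmetric. If it had an interior point, it would contain a neighborhood of $0$. The left side would then be at most $C\|\varphi\|_{C^m}\|\psi_0\|_{C^{m'}}$ for some $m'$ and all $\psi_0\in X$, which contradicts \eqref{eq:growth}. So $\bigcup_mX_m$ is meagre. For $\psi_0$ outside this union, the Banach-Steinhaus theorem provides a $\varphi$ for which the supremum is infinite. \qed

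\section{Conclusion and outlook}\label{sec:conclusion}

The retarded multi-time equation defines a dynamics for any number of Dirac particles and for a large class of kernels, with no restriction on their strength. Among the kernels $|z^2|^{-s}\Gamma$, well-posedness in $\W_T$ ends exactly where the kernel ceases to be square integrable across the light cone. The delta interaction lies beyond this threshold, and its mollifications \eqref{eq:mollified} have no limit. In this respect Dirac particles differ from the Klein-Gordon particles of \cite{LN2}.

The following questions are not settled here.
\begin{itemize}
\item \emph{Renormalization.} We do not exclude a modified dynamics obtained with counterterms, with an $\eps$-dependent coupling, or with a finite part prescription. Our results also say nothing about symmetric or Feynman Green's functions.
\item \emph{Special sectors.} For massless particles of equal chirality and $\Gamma=\gamma_1^\mu\gamma_{2\mu}$, the expression \eqref{eq:nondeg} vanishes identically. The delta interaction might be well-posed in that sector.
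\item \emph{Other singularities.} Thm.~\ref{thm:existence} does not cover the factor $1/|\vx_1-\vx_2|$ which was treated for scalar particles in \cite{LT1}. For $1/2\le s<1$ we have proved nonexistence in $\W_T$, but not divergence in the sense of distributions.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{dirac}
P.~A.~M. Dirac. Relativistic quantum mechanics. \emph{Proc. R. Soc. Lond. A} 136:453--464, 1932.

\bibitem{lienert}
M.~Lienert. Direct interaction along light cones at the quantum level. \emph{J. Phys. A} 51:435302, 2018. arXiv:1801.00060.

\bibitem{LT1}
M.~Lienert and R.~Tumulka. A new class of Volterra-type integral equations from relativistic quantum physics. \emph{J. Integral Equations Appl.} 31:535--569, 2019. arXiv:1803.08792.

\bibitem{LT2}
M.~Lienert and R.~Tumulka. Interacting relativistic quantum dynamics of two particles on spacetimes with a Big Bang singularity. \emph{J. Math. Phys.} 60:042302, 2019. arXiv:1805.06348.

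\bibitem{LN1}
M.~Lienert and M.~N\"oth. Existence of relativistic dynamics for two directly interacting Dirac particles in 1+3 dimensions. arXiv:1903.06020.

\bibitem{noeth}
M.~N\"oth. \emph{On Relativistic Interaction of Electric Charges and External Fields in Quantum Electrodynamics}. Dissertation, LMU M\"unchen, 2021.

\bibitem{LN2}
M.~Lienert and M.~N\"oth. Singular light cone interactions of scalar particles in 1+3 dimensions. arXiv:2003.08677.

\bibitem{prob}
M.~Lienert. Probability conservation for multi-time integral equations. arXiv:2210.05759.

\bibitem{bourgain}
J.~Bourgain. Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, I. \emph{Geom. Funct. Anal.} 3:107--156, 1993.

\bibitem{alinhac}
S.~Alinhac. The null condition for quasilinear wave equations in two space dimensions I. \emph{Invent. Math.} 145:597--618, 2001.

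\bibitem{jiali}
J.~Jia and J.~Li. Radiation fields for semilinear Dirac equations with spinor null forms. arXiv:2312.01962.

\bibitem{dfs}
P.~D'Ancona, D.~Foschi and S.~Selberg. Null structure and almost optimal local regularity for the Dirac-Klein-Gordon system. \emph{J. Eur. Math. Soc.} 9:877--899, 2007.

\bibitem{lax}
P.~D. Lax. Asymptotic solutions of oscillatory initial value problems. \emph{Duke Math. J.} 24:627--646, 1957.

\bibitem{mizohata}
S.~Mizohata. Some remarks on the Cauchy problem. \emph{J. Math. Kyoto Univ.} 1:109--127, 1961.

\bibitem{bhs}
J.~Behrndt, M.~Holzmann and C.~Stelzer. Approximation of Dirac operators with $\delta$-shell potentials in the norm resolvent sense, I. Qualitative results. arXiv:2308.13344.

\end{thebibliography}

\end{document}
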